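\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\Lth}{{\mathbb L}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pre}{Pre}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Relatively hyperbolic groups]
{Relatively hyperbolic group C*-algebras as compact quantum metric spaces}
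\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper length function on a discrete group $G$ gives a Dirac operator for $C^*_r(G)$, and with it a metric on the state space. Christ and Rieffel proved that this metric induces the weak-$*$ topology when the length function has bounded doubling, and hence for word-length functions on nilpotent-by-finite groups. We prove the same for every word-length function on every group that is hyperbolic relative to nilpotent-by-finite subgroups. This covers the nilpotent and the hyperbolic cases together. We also replace bounded doubling by a Dini condition on the growth of balls, and show that this condition is optimal. In the other direction, the property can fail for a word-length function on an amenable group, and for one on a group of rapid decay. The latter answers a question of Christ and Rieffel.
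\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Length functions on discrete groups supply some of the basic examples in Connes' metric non-commutative geometry \cite{Cn}. Each of them determines a metric on the state space of the reduced group C*-algebra. Rieffel \cite{R4,R5} singled out the requirement that such a metric induce the weak-$*$ topology, and built on it his theory of compact quantum metric spaces \cite{R6}.

The requirement is known to hold for word-length functions on $\bZ^n$ \cite{R18} and on hyperbolic groups \cite{OzR}. The main theorem of Christ and Rieffel \cite{CR} is that it holds for all length functions of bounded doubling, among which are the word-length functions on nilpotent-by-finite groups. More recently, Austad \cite{Aus} extended the hyperbolic case to length functions whose metric is hyperbolic and weakly geodesic. Austad and Kyed \cite{AK} showed that for word-length functions the property passes to direct products with finite, abelian or infinite dihedral groups. The first word-length functions for which it fails were found by Klisse \cite{Kl}, on the groups $(\bZ/2\bZ)\wr\bF_d$ with $d\ge2$. These groups are neither amenable nor of rapid decay.

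Christ and Rieffel asked for an approach that covers both the nilpotent and the hyperbolic settings, and they asked whether their theorem extends to all groups of rapid decay. We answer both questions, and we find the optimal growth condition that can replace bounded doubling.

We use the notation of \cite{CR}. Let $G$ be a countable group with identity $e$, and let $c_c$ be its convolution algebra of finitely supported functions. Each $f\in c_c$ acts on $\ell^2=\ell^2(G)$ by the operator $\lambda_f$ with kernel $f(xy^{-1})$. A \emph{length function} is a subadditive function $\Lth:G\to[0,\infty)$ that is invariant under inversion and vanishes exactly at $e$. All of our length functions are \emph{proper}, meaning that the balls $B(r)=\{x:\Lth(x)\le r\}$ are finite. \emph{Bounded doubling} means that $|B(2r)|/|B(r)|$ is bounded for $r\ge1$. We write $M_h$ for multiplication by a function $h$, and $M_E$ when $h$ is the indicator function $\chi_E$. Put $D=M_\Lth$ and $L_D(f)=\|[D,\lambda_f]\|$.

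\begin{defn}[\cite{R5}]
The seminorm $L_D$ is a \emph{Lip-norm} if the metric
\[
\rho(\mu,\nu)=\sup\{|\mu(\lambda_f)-\nu(\lambda_f)|: f\in c_c,\ L_D(f)\le1\}
\]
induces the weak-$*$ topology on the state space of $C^*_r(G)$.
\end{defn}

Our main theorem is the following.

\begin{thm}\label{main}
Let $G$ be a finitely generated group that is hyperbolic relative to a finite family of nilpotent-by-finite subgroups. Then $L_D$ is a Lip-norm for every word-length function on $G$.
\end{thm}

Taking the family to be $\{G\}$ gives the word-length case of \cite{CR}, and taking it to consist of the trivial subgroup gives the theorem of \cite{OzR} on hyperbolic groups. The theorem also applies to non-uniform lattices in rank one simple Lie groups with finite center, to limit groups, and to free products of finitely many finitely generated nilpotent groups. As far as we know it is new already for $\bZ^2*\bZ$.

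For general length functions we have the following sharp form of the theorem of \cite{CR}.

\begin{thm}\label{dini}
\textup{(a)} If a length function satisfies
\begin{equation}\label{dinicond}
\int_1^\infty\Big(\frac{|B(4r)|}{|B(r)|}\Big)^{1/2}\,\frac{dr}{r^2}<\infty,
\end{equation}
then $L_D$ is a Lip-norm. In particular this is so if $|B(2r)|/|B(r)|=O(r^\alpha)$ for some $\alpha<1$, and also if $|B(r)|=O(r^2)$.

\textup{(b)} Let $\Omega:[1,\infty)\to[2,\infty)$ be non-decreasing, with $\int_1^\infty\Omega(r)^{1/2}r^{-2}dr=\infty$. Then some Abelian group has a length function with $|B(4r)|\le\Omega(r)|B(r)|$ for all $r\geq1$ for which $L_D$ is not a Lip-norm.

\textup{(c)} Let $\Psi:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. Then some Abelian group has a length function with $|B(r)|\le r^2\Psi(r)$ for all $r\ge1$ for which $L_D$ is not a Lip-norm.
\end{thm}

Thus polynomial growth of a length function suffices up to degree two, and not beyond.

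A group has \emph{rapid decay} with respect to $\Lth$ if there is a constant $C$ such that $\|\lambda_f\|\le C(1+n)^C\|f\|_2$ whenever $f$ is supported in $B(n)$; see \cite{Jo}. The groups in Theorem~\ref{main} all have this property \cite{DS}, and it is natural to hope that nothing more is needed. This is not the case.

\begin{thm}\label{counter}
\textup{(a)} There is a finitely generated group with a word-length function for which the group has rapid decay but $L_D$ is not a Lip-norm.

\textup{(b)} The amenable group $(\bZ/2\bZ)\wr\bZ$ has a word-length function for which $L_D$ is not a Lip-norm.
\end{thm}

All three theorems are proved by means of the following criterion.

\begin{prop}\label{crit}
\textup{(a)} Suppose that for every $\e>0$ there is a constant $C_\e$ with
\begin{equation}\label{ehr}
\|\lambda_f\|\le\e L_D(f)+C_\e\|f\|_2\qquad\text{for all }f\in c_c.
\end{equation}
Then $L_D$ is a Lip-norm.

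\textup{(b)} If there are $f_n\in c_c$ with $L_D(f_n)$ bounded, $\|\lambda_{f_n}\|=1$ and $\|f_n\|_2\to0$, then $L_D$ is not a Lip-norm.
\end{prop}

\begin{proof}
By \cite[Proposition 1.3]{OzR}, $L_D$ is a Lip-norm exactly when the set $\{f\in c_c:f(e)=0,\ L_D(f)\le1\}$ is totally bounded for the operator norm. Applying $[D,\lambda_f]$ to $\delta_e$ gives
\begin{equation}\label{ltwo}
\|\Lth f\|_2\le L_D(f),
\end{equation}
so this set is totally bounded in $\ell^2$. Applying \eqref{ehr} to differences of its elements gives (a). In (b), total boundedness would give a norm-convergent subsequence of $(\lambda_{f_n})$. Its limit would be an element of $C^*_r(G)$ of norm $1$ that annihilates $\delta_e$, which is impossible.
\end{proof}

We outline the proof of Theorem~\ref{main}. As in \cite{OzR}, it is enough to estimate the compression of $\lambda_f$ between two spheres. A matrix entry corresponds to a geodesic triangle with one vertex at $e$. Thin triangles are controlled by \eqref{ltwo}, again as in \cite{OzR}. Every other triangle has a peripheral coset at its center, and the contribution of a single coset is controlled by cutoffs like those of \cite{CR}. The difficulty is that many cosets lie along one geodesic, and their contributions act on the same vectors. Adding their norms loses far too much. The new step, in Section~\ref{orth}, is an almost orthogonality estimate for these contributions. It is formulated in terms of trace norms over the von Neumann algebra of the peripheral subgroup, and it uses the exact projections of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}.

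The group in Theorem~\ref{counter}(a) is given by an infinite presentation, and we do not know a finitely presented example. We also leave open the cases of $\bF_2\times\bF_2$ and of groups of intermediate growth.

\section{Localized inequalities}\label{local}

In this section $\Lth$ is any length function. Here and below, $C$ and the constants in $O(\cdot)$ depend only on $G$, on $\Lth$, and on the peripheral subgroups when there are any. We identify operators on $\ell^2$ with their kernels, and write $\circ$ for the entrywise product of kernels.

It is convenient to use the left-invariant metric $d(x,y)=\Lth(x^{-1}y)$. For a point or a subset $Z$ of $G$ put $\varrho_Z(x)=d(x,Z)$. Given $f\in c_c$, let $F$ be the operator with kernel
\[
F(x,y)=f(x^{-1}y).
\]
It is the conjugate of $\lambda_f$ by the unitary induced by inversion, which commutes with $D$. Moreover $F$ commutes with left translations. Hence
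\begin{equation}\label{base}
\|F\|=\|\lambda_f\|,\qquad \|[M_{\varrho_z},F]\|=L_D(f)\quad\text{for every }z\in G.
\end{equation}

\begin{notation}
Fix a smooth even function $\omega:\bR\to[0,1]$ with $\omega(s)=1$ for $|s|\le\frac12$ and $\omega(s)=0$ for $|s|\ge1$. Write $\omega(s)=\int e^{ist}d\nu(t)$, where $\nu$ has a Schwartz density and total mass $1$. For a bounded operator $X$, a function $\varrho:G\to\bR$ and $\Delta>0$, define
\[
X^{\varrho,\Delta}(x,y)=\Big(1-\omega\Big(\frac{\varrho(x)-\varrho(y)}{\Delta}\Big)\Big)X(x,y).
\]
\end{notation}

The following lemma is a variant of \cite[Section 2]{OzR} and \cite[Proposition 2.1]{CR}.

\begin{lem}\label{far}
The map $X\mapsto X^{\varrho,\Delta}$ has norm at most $C$. If $[M_\varrho,X]$ is bounded, then
\[
\|X^{\varrho,\Delta}\|\le C\Delta^{-1}\|[M_\varrho,X]\|.
\]
The same bound holds for $\|M_EXM_{E'}\|$ if $|\varrho(x)-\varrho(y)|\ge\Delta$ for all $x\in E$ and $y\in E'$.
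\end{lem}

\begin{proof}
With $U_t=\exp(itM_\varrho/\Delta)$ we have $X^{\varrho,\Delta}=\int(X-U_tXU_t^*)\,d\nu(t)$ and
\[
X-U_tXU_t^*=-\frac i\Delta\int_0^tU_s[M_\varrho,X]U_s^*\,ds.
\]
Under the last hypothesis, $M_EXM_{E'}=M_EX^{\varrho,\Delta}M_{E'}$.
\end{proof}

We will also need the standard centroid argument for rapid decay; compare \cite{ChR,DS,Sap}. It is valid in any group.

\begin{lem}\label{centroid}
Let $X$ be a kernel with $|X(x,y)|\le|f(x^{-1}y)|$. Suppose that for $g\in G$ we are given sets $Z_1(g),Z_2(g),Z_3(g)\subset G$, each with at most $Q$ elements, such that
\[
Z_1(x)\cap Z_2(y)\cap xZ_3(x^{-1}y)\ne\emptyset\quad\text{whenever }X(x,y)\ne0.
\]
Then $\|X\|\le Q^{3/2}\|f\|_2$.
\end{lem}

\begin{proof}
For $c\in G$ let $X_c(x,y)$ be $|f(x^{-1}y)|$ if $x^{-1}c\in Z_3(x^{-1}y)$, and $0$ otherwise. Each value of $x^{-1}y$ allows at most $Q$ values of $x$, so the Hilbert--Schmidt norm of $X_c$ is at most $Q^{1/2}\|f\|_2$. Given $\xi,\eta\in c_c$, let $\eta_c$ be the restriction of $|\eta|$ to $\{x:c\in Z_1(x)\}$, and $\xi_c$ the restriction of $|\xi|$ to $\{y:c\in Z_2(y)\}$. Then $|\ip{X\xi}\eta|\le\sum_c\ip{X_c\xi_c}{\eta_c}$. Since $\sum_c\|\xi_c\|_2^2\le Q\|\xi\|_2^2$, and likewise for $\eta$, the Cauchy--Schwarz inequality finishes the proof.
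\end{proof}

\section{Cutoff functions}\label{cutoffs}

\subsection{Two-sided convolutions}

The first lemma is essentially contained in \cite[Section 3]{CR}.

\begin{lem}\label{conv}
Let $h,k\in c_c$ and $s>r\geq0$. If one of $h,k$ is supported in $B(r)$ and the other vanishes on $B(s)$, then
\[
\|\lambda_{(h*k)f}\|\le C(s-r)^{-1}\|h\|_2\|k\|_2L_D(f).
\]
\end{lem}

\begin{proof}
Put $h_z(x)=h(x^{-1}z)$ and $k_z(y)=k(z^{-1}y)$. The kernel $((h*k)f)(x^{-1}y)$ is that of $\sum_zM_{h_z}FM_{k_z}$. The values of $\varrho_z$ on the supports of $h_z$ and $k_z$ differ by at least $s-r$. So by Lemma~\ref{far} and \eqref{base},
\[
|\ip{M_{h_z}FM_{k_z}\xi}\eta|\le C(s-r)^{-1}L_D(f)\|k_z\xi\|_2\|h_z\eta\|_2.
\]
Now sum over $z$, using $\sum_z\|k_z\xi\|_2^2=\|k\|_2^2\|\xi\|_2^2$ and the same identity for $h$.
\end{proof}

By smoothing on both sides, and changing only one side at a time, we can arrange that the cutoffs telescope.

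\begin{proof}[Proof of Theorem~\ref{dini}\textup{(a)}]
Put $\sigma(r)=(|B(4r)|/|B(r)|)^{1/2}$ and $q=11/10$. The integral in \eqref{dinicond} equals $\int_1^q\sum_{j\ge0}\sigma(q^jt)(q^jt)^{-1}\,dt/t$. So for some $t\in[1,q]$ the radii $r_j=q^jt$ satisfy $\sum_j\sigma(r_j)/r_j<\infty$.

Let $\mu_j=|B(r_j)|^{-1}\chi_{B(r_j)}$ and $\eta_j=\chi_{B(5r_j/2)}$, and define
\[
g_j=\begin{cases}\mu_j*\eta_j*\mu_{j+1}&\text{if $j$ is even,}\\ \mu_{j+1}*\eta_j*\mu_j&\text{if $j$ is odd.}\end{cases}
\]
Then $g_j=1$ on $B(2r_j/5)$. For even $j\geq2$,
\[
g_j-g_{j-1}=\mu_j*h_j,\qquad\text{where }h_j=\eta_j*\mu_{j+1}-\eta_{j-1}*\mu_{j-1}.
\]
Both terms of $h_j$ take values in $[0,1]$, equal $1$ on $B(4r_j/3)$, and vanish outside $B(4r_j)$. Thus $h_j$ vanishes on $B(4r_j/3)$, and $\|\mu_j\|_2\|h_j\|_2\le\sigma(r_j)$. For odd $j$ the same is true with the order of all convolutions reversed. By Lemma~\ref{conv},
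\[
\|\lambda_{(g_j-g_{j-1})f}\|\le C\,\frac{\sigma(r_j)}{r_j}\,L_D(f).
\]
Since $g_jf=f$ for large $j$, we get for every $n$
\[
\|\lambda_f\|\le\|g_n\|_2\|f\|_2+C\sum_{j>n}\frac{\sigma(r_j)}{r_j}L_D(f).
\]
This gives \eqref{ehr}.

If $|B(2r)|/|B(r)|=O(r^\alpha)$, then $\sigma(r)=O(r^\alpha)$, and \eqref{dinicond} holds when $\alpha<1$. Suppose instead that $|B(r)|=O(r^2)$. For $t\in[1,4]$ put $v_j=|B(4^jt)|$. The quantity $4^{-j}(v_{j+1}/v_j)^{1/2}$ is at most $2\cdot4^{-j}$ if $v_{j+1}<4v_j$. For the remaining $j$ it is $O(v_j^{-1/2})$, and along these $j$ the numbers $v_j$ grow geometrically. So the sum over $j$ is bounded uniformly in $t$, and \eqref{dinicond} follows.
\end{proof}

\subsection{Projections onto peripheral cosets}

From here to the end of Section~\ref{appl}, $G$ is as in Theorem~\ref{main} and $\Lth$ is a word-length function. We may assume that the family $\{P_i\}$ of peripheral subgroups is not empty, by adding the trivial subgroup. Put $B_{P_i}(r)=P_i\cap B(r)$. Peripheral subgroups are finitely generated and undistorted \cite{Os}. By Bass's theorem \cite{Bss}, $|B_{P_i}(r)|$ is therefore comparable to a power of $r$ for $r\ge1$. This is the only consequence of nilpotence that we use.

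Let $\cY$ be the disjoint union of the coset spaces $G/P_i$, and let $\cX=G\sqcup\cY$. For $u,v\in\cX$ we write $d(u,v)$ for the distance between the corresponding subsets of $G$.

\begin{prop}\label{proj}
There are a constant $\theta\ge1$ and a $G$-equivariant family of non-empty sets $\pi_Y(u)\subset Y$ of diameter at most $\theta$, defined for $Y\in\cY$ and $u\in\cX\setminus\{Y\}$, with the following properties. Write $d_Y(u,v)=\diam(\pi_Y(u)\cup\pi_Y(v))$.
\begin{itemize}
\item[(a)] If $x\in G$, $q\in\pi_Y(x)$ and $p\in Y$, then
\[
|d(x,p)-d(x,Y)-d(q,p)|\le\theta.
\]
\item[(b)] If $d_Y(u,v)>\theta$, then
\[
|d(u,v)-d(u,Y)-d_Y(u,v)-d(Y,v)|\le\theta.
\]
\item[(c)] If $Y,Y'\in\cY$ and $d_{Y'}(Y,u)>\theta$, then $\pi_Y(u)=\pi_Y(Y')$.
\item[(d)] For every geodesic triangle there is a $Y\in\cY$ such that each side $[x,y]$ passes within distance $\theta$ of every point of $\pi_Y(x)\cup\pi_Y(y)$.
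\end{itemize}
\end{prop}

\begin{proof}
Begin with the closest-point projections. The bound on their diameters, (a), and (b) for points are in \cite[Theorem 2.14 and Lemma 2.8]{Si}. For cosets, (b) follows by considering a closest pair of points in $u$ and $v$. By \cite[Proposition 2.9]{DS}, all three sides of any geodesic triangle meet a uniform neighborhood of some $Y$. By \cite[Lemma 2.4]{Si}, a geodesic from $x$ that meets such a neighborhood passes uniformly close to $\pi_Y(x)$. This gives (d).

Regard the elements of $G$ as one-point metric spaces, so that $\cX$ is a family of metric spaces with projections of bounded diameter. By (b), the numbers $d_Y(Y',u)$ and $d_{Y'}(Y,u)$ cannot both exceed $\theta$, for then each of $d(u,Y)$ and $d(u,Y')$ would exceed the other. After enlarging $\theta$, we also see from (b), applied to points of $u$ and $v$, that only finitely many $Y$ have $d_Y(u,v)>\theta$. Under these hypotheses, Theorem 4.1 and Lemma 4.13 of \cite{BBFS} provide new equivariant projections, lying in the $\theta$-neighborhoods of the old ones, for which (c) holds with constant $11\theta$. The other properties persist once $\theta$ is enlarged again.
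\end{proof}

It will be essential that the conclusion of (c) is an equality.

\begin{lem}\label{order}
Let $u,v\in\cX$.
\begin{itemize}
\item[(a)] Let $Y\ne Y'$ be cosets different from $u$ and $v$, with $d(u,Y)\le d(u,Y')$ and $d_{Y'}(u,v)>2\theta$. Then $d_{Y'}(u,Y)\le\theta$ and $\pi_Y(v)=\pi_Y(Y')$.
\item[(b)] Let $T\ge2\theta$, and let $I$ be an interval of length $l$. At most $1+2l/T$ cosets $Y$ satisfy both $d_Y(u,v)>T$ and $d(u,Y)\in I$.
\item[(c)] Given $x_1,x_2,x_3\in G$, at most one coset $Y$ has $d_Y(x_i,x_j)>2\theta$ for all $i\ne j$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $d_{Y'}(u,Y)>\theta$, then Proposition~\ref{proj}(b) gives $d(u,Y)>d(u,Y')$. So $d_{Y'}(u,Y)\le\theta$. Hence $d_{Y'}(Y,v)>\theta$, and Proposition~\ref{proj}(c) applies.

(b) Let $Y,Y'$ be two such cosets, with $d(u,Y)\le d(u,Y')$. By (a) we have $d_Y(u,Y')=d_Y(u,v)>T$, so that $d(u,Y')>d(u,Y)+T-\theta\geq d(u,Y)+T/2$.

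(c) Suppose that $Y$ and $Y'$ are two such cosets. At most one $i$ has $d_{Y'}(Y,x_i)\le\theta$. The other two points then have the same projection to $Y$, a contradiction.
\end{proof}

\subsection{Cutoffs along peripheral cosets}

\begin{notation}
Put $r_*=100\theta$. For $Y\in G/P_i$, $r\ge r_*$ and $p,q\in Y$, let
\[
\varphi(p,q)=|B_{P_i}(r)|^{-1}\,\big|\{z\in Y:d(p,z)\le2r,\ d(z,q)\le r\}\big|.
\]
For $u,v\in\cX\setminus\{Y\}$, let $\phi_{Y,r}(u,v)$ be the average of $\frac12(\varphi(p,q)+\varphi(q,p))$ over $p\in\pi_Y(u)$ and $q\in\pi_Y(v)$. Put $\psi_{Y,r}=\phi_{Y,2r}-\phi_{Y,r}$.
\end{notation}

These functions are real, symmetric and $G$-invariant, and they depend on $u,v$ only through $\pi_Y(u),\pi_Y(v)$. We have $0\le\phi_{Y,r}\le1$, with $\phi_{Y,r}(u,v)=1$ if $d_Y(u,v)\le r$ and $\phi_{Y,r}(u,v)=0$ if $d_Y(u,v)>4r$. In particular $|\psi_{Y,r}|\le1$, and
\begin{equation}\label{supp}
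\psi_{Y,r}(u,v)\ne0\quad\Longrightarrow\quad r<d_Y(u,v)\le8r.
\end{equation}
The number $\varphi(p,q)$ is the inner product of a vector in $\ell^2(Y)$ depending on $p$ and one depending on $q$. The product of their norms is $(|B_{P_i}(2r)|/|B_{P_i}(r)|)^{1/2}\le C$. Thus $\phi_{Y,r}$ and $\psi_{Y,r}$, restricted to $G\times G$, are Schur multipliers of norm at most $C$.

\begin{prop}\label{periph}
Let $L_D(f)\le1$, $Y\in\cY$ and $r\ge r_*$. Then:
\begin{itemize}
\item[(a)] $\|\psi_{Y,r}\circ F\|\le C/r$.
\item[(b)] $\|(\phi_{Y,r}\circ F)^{\varrho_Y,\Delta}\|\le C/\Delta$ whenever $\Delta\ge100r$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a maximal $r/10$-separated subset $\{p_i\}$ of $Y$. Partition $G$ into sets $E_i$ such that $\pi_Y(x)$ lies within distance $r/8$ of $p_i$ for $x\in E_i$. For either operator, the block between $E_i$ and $E_j$ vanishes unless $d(p_i,p_j)\le9r$. By the doubling property of $Y$, each row and each column contains at most $C$ non-zero blocks. So it is enough to estimate one such block.

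In (a), a non-zero block has $d(p_i,p_j)>3r/4$. By Proposition~\ref{proj}(a), the function $\varrho=\varrho_{p_i}-\varrho_{p_j}$ is at most $-r/4$ on $E_i$ and at least $r/4$ on $E_j$. Also $\|[M_\varrho,F]\|\le2$ by \eqref{base}. Lemma~\ref{far} gives $\|M_{E_i}FM_{E_j}\|\le C/r$, and we apply the Schur multiplier $\psi_{Y,r}$.

In (b), we have $0\le\varrho_{p_i}-\varrho_Y\le10r$ on $E_i\cup E_j$. A non-zero entry of the block has $|\varrho_Y(x)-\varrho_Y(y)|>\Delta/2$, and hence $|\varrho_{p_i}(x)-\varrho_{p_i}(y)|\ge\Delta/4$. So the block does not change if $F$ is replaced by $F^{\varrho_{p_i},\Delta/4}$. The latter has norm at most $C/\Delta$, and both cutoffs in (b) are bounded Schur multipliers.
\end{proof}

\section{Almost orthogonality}\label{orth}

Throughout this section we fix one peripheral subgroup $P$, numbers $R,S\ge r_*$ and $t_0\in\bR$, and a function $f=f^*$ in $c_c$ with $L_D(f)\le1$. The letters $Y,Y'$ denote elements of $G/P$.

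Let $\cH=\bigoplus_Y\ell^2(G)$. For $a=(a_Y)\in\cH$ define a $G$-invariant function of triples by
\[
a(y,Y,o)=a_{o^{-1}Y}(o^{-1}y)\qquad(y,o\in G).
\]
One should think of $o$ as the position of the base point. Let $\cN$ be the von Neumann algebra of operators on $\ell^2(G)$ that commute with the left translations by $P$. It has the faithful normal semifinite trace $\Tr(X)=\sum_{Po\in P\backslash G}X(o,o)$. The kernel $a(\cdot,P,\cdot)$ is $P$-invariant, and
\[
\sum_{Po\in P\backslash G}\ \sum_y|a(y,P,o)|^2=\sum_Y\|a_Y\|_2^2.
\]
In this way we identify $\cH$ with $L^2(\cN,\Tr)$. We write $\|a\|_1$, $\|a\|_2$ and $\|a\|_\infty$ for the trace norm, the Hilbert space norm and the operator norm. Note that $\|a\|_\infty$ is the norm of the operator $a(\cdot,Y,\cdot)$ for any $Y$. If $X\in\cN$ and $Y=wP$, let $X_Y$ be the conjugate of $X$ by left translation by $w$. Then left multiplication by $X$ is given by $(Xa)_Y=X_Ya_Y$.

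\begin{notation}\label{Vk}
Let $A=\psi_{P,R}\circ F$, a self-adjoint element of $\cN$. Thus $A_Y=\psi_{Y,R}\circ F$. For an integer $k\ge0$ let $I_k=[t_0+kS,t_0+(k+1)S)$, and put
\[
\kappa_k(u,Y,o)=\psi_{Y,S}(u,o)\,\chi_{I_k}(d(o,Y)).
\]
Define $V_k:\ell^2(G)\to\cH$ by $(V_k\xi)_Y(y)=\kappa_k(y,Y,e)\xi(y)$.
\end{notation}

By Proposition~\ref{periph}, $\|A\|\le C/R$. By Lemma~\ref{order}(b), $\|V_k\|\le C$. The same lemma shows that at most $2\Lth(x)$ cosets have $d_Y(e,x)>R$, so that by \eqref{ltwo}
\begin{equation}\label{HS}
\Tr(A^2)=\sum_Y\sum_x|A_Y(x,e)|^2\le2\sum_x\Lth(x)|f(x)|^2\le2.
\end{equation}

The next proposition is the heart of the proof. The idea is that $F$ cannot nearly preserve the distances from two far-apart cosets at once, on pairs of points that straddle both.

\begin{prop}\label{key}
There is a constant $C_0$ such that if $\Delta=(j-k)S\ge C_0(R+S)$, then for all $a,b\in\cH$ with $\|a\|_1$ and $\|b\|_\infty$ finite,
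\[
|\ip{V_k^*Ab}{V_j^*a}|\le\frac C\Delta\Big(\sqrt S\,\|a\|_1\|b\|_\infty+\|a\|_2\|b\|_2\Big).
\]
\end{prop}

\begin{proof}
By invariance, $(V_jV_k^*Ab)(y,Y',o)$ is the finite sum
\begin{equation}\label{bigsum}
\sum_{Y,x}\kappa_j(y,Y',o)\,\kappa_k(y,Y,o)\,\psi_{Y,R}(y,x)\,F(y,x)\,b(x,Y,o).
\end{equation}

We first examine the geometry of a term. Suppose that $\kappa_j(y,Y',o)\ne0$ and $d(o,Y)\in I_k$. Lemma~\ref{order}(a) gives $d_{Y'}(o,Y)\le\theta$ and $\pi_Y(y)=\pi_Y(Y')$. So in \eqref{bigsum} we may replace $\kappa_k(y,Y,o)$ by $\kappa_k(Y',Y,o)$, and $\psi_{Y,R}(y,x)$ by $\psi_{Y,R}(Y',x)$. By \eqref{supp}, a non-zero term has
\[
S<d_Y(o,Y')\le8S,\qquad S-\theta<d_{Y'}(Y,y)\le9S,\qquad R<d_Y(Y',x)\le8R.
\]
Applying Proposition~\ref{proj}(b) to each of these three, we obtain in turn
\begin{align}
d(Y,Y')&=\Delta+O(S),\label{g1}\\
\varrho_Y(y)&=\varrho_{Y'}(y)+\Delta+O(S),\label{g2}\\
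\varrho_{Y'}(x)&=\varrho_Y(x)+\Delta+O(R+S).\label{g3}
\end{align}
Moreover $\pi_{Y'}(x)=\pi_{Y'}(Y)$ by Proposition~\ref{proj}(c), so that
\begin{equation}\label{g4}
\phi_{Y',9S}(y,x)=1.
\end{equation}

Next define a $G$-invariant function $\Phi(b)$ by
\[
\Phi(b)(x,Y',o)=\sum_{Y\ne Y'}\psi_{Y,R}(Y',x)\,b(x,Y,o)\,\kappa_k(Y',Y,o)\,\chi_{I_j}(d(o,Y')).
\]
Only cosets $Y$ satisfying \eqref{g1} contribute. For fixed $Y'$ this kernel has the form $\sum_YM_{\alpha_Y}b(\cdot,Y,\cdot)M_{\beta_Y}$, where $|\alpha_Y|,|\beta_Y|\le1$. By Lemma~\ref{order}(b), each $o$ lies in the support of at most $C$ of the $\beta_Y$. By the same lemma and \eqref{g1}, each $x$ lies in the support of at most $C(1+S/R)\le CS$ of the $\alpha_Y$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Phi}
\|\Phi(b)\|_\infty\le C\sqrt S\,\|b\|_\infty.
\end{equation}

Now put $s=\varrho_Y(x)-\varrho_{Y'}(y)-\Delta$. Write $V_jV_k^*Ab=X_1+X_2$, where $X_1$ and $X_2$ are obtained by inserting in \eqref{bigsum} the factors $\omega(s/\Delta)$ and $1-\omega(s/\Delta)$, respectively. Let $U_t=\exp(itM_{\varrho_P}/\Delta)$, a unitary in $\cN$, and note that
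\begin{equation}\label{sep}
\omega(s/\Delta)=\int e^{-it}\,e^{-it\varrho_{Y'}(y)/\Delta}\,e^{it\varrho_Y(x)/\Delta}\,d\nu(t).
\end{equation}

In a non-zero term of $X_1$ we have $s\ge-\Delta$. By \eqref{g3}, if $C_0$ is large,
\[
\varrho_{Y'}(x)-\varrho_{Y'}(y)=s+2\Delta+O(R+S)\ge\Delta/2.
\]
In view of \eqref{g4}, we may therefore replace $F(y,x)$ by $F'_{Y'}(y,x)$, where $F'=(\phi_{P,9S}\circ F)^{\varrho_P,\Delta/2}\in\cN$. Proposition~\ref{periph}(b) gives $\|F'\|\le C/\Delta$. By \eqref{sep},
\[
X_1=\int e^{-it}\,U_t^*\Big(\kappa_j(\cdot,P,\cdot)\circ\big(F'\,\Phi(U_tb)\big)\Big)\,d\nu(t).
\]
Since $\kappa_j(\cdot,P,\cdot)$ is a Schur multiplier of norm at most $C$, it follows from \eqref{Phi} that $\|X_1\|_\infty\le C\Delta^{-1}\sqrt S\|b\|_\infty$.

In a non-zero term of $X_2$ we have $|s|>\Delta/2$. By \eqref{g2}, if $C_0$ is large, $|\varrho_Y(x)-\varrho_Y(y)|\ge\Delta/4$. So here we may replace $A_Y(y,x)$ by $A'_Y(y,x)$, where $A'=A^{\varrho_P,\Delta/4}\in\cN$. Proposition~\ref{periph}(b), used with $r=R$ and $r=2R$, gives $\|A'\|\le C/\Delta$. By \eqref{sep},
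\[
X_2=V_jV_k^*A'b-\int e^{-it}\,U_t^*V_jV_k^*A'U_tb\,d\nu(t),
\]
and hence $\|X_2\|_2\le C\Delta^{-1}\|b\|_2$. Finally,
\[
|\ip{X_1+X_2}a|\le\|X_1\|_\infty\|a\|_1+\|X_2\|_2\|a\|_2.\qedhere
\]
\end{proof}

To use Proposition~\ref{key} we need vectors for which the trace norm and the operator norm match. We get them by sorting singular values into dyadic ranges. The polynomial growth of $P$ and the bound \eqref{HS} ensure that only logarithmically many ranges matter.

\begin{prop}\label{sum}
Let $K\ge R+S$ be an integer and let $\xi\in c_c$ be a unit vector. Then
\[
\sum_{k=0}^K\ip{|A|V_k\xi}{V_k\xi}\le C(\log K)^3\min(R,S)^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $\tau$ run over the $O(\log K)$ numbers $2^iK^{-2}\le\|A\|$ with $i\ge0$, and let $\Pi_\tau=\chi_{[\tau,2\tau)}(|A|)$. Then $|A|\le K^{-2}+\sum_\tau2\tau\Pi_\tau$, and the first term contributes $O(1/K)$. Fix $\tau$ and put $b_k=\Pi_\tau V_k\xi$. It suffices to prove that
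\begin{equation}\label{goal}
\tau\sum_{k=0}^K\|b_k\|_2^2\le C(\log K)^2\min(R,S)^{-1/2}.
\end{equation}

We first bound $\|b_k\|_\infty$. Choose a $P$-equivariant map $y\mapsto p(y)\in\pi_P(y)$, and use $y\mapsto(p(y),Py)$ to identify $G$ with $P\times(P\backslash G)$. By \eqref{supp}, the operator $V_k\xi\in\cN$ is a sum of $|B_P(8S)|$ terms. Each of them is the tensor product of a right translation of $P$ with a matrix of Hilbert--Schmidt norm at most $\|V_k\xi\|_2$. Hence $\|b_k\|_\infty\le C|B_P(8S)|\le K^C$.

The support projection of $|b_k|$ is equivalent in $\cN$ to a subprojection of $\Pi_\tau$, and $\Tr\Pi_\tau\le2\tau^{-2}$ by \eqref{HS}. So the part of the spectrum of $|b_k|$ below $K^{-3}$ contributes at most $2K^{-6}\tau^{-2}$ to $\|b_k\|_2^2$. Its total contribution to \eqref{goal} is $O(K^{-3})$. The rest of the spectrum is covered by $O(\log K)$ intervals $[\mu,2\mu)$. Fix one of them, and put
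\[
u_k=b_k\,\chi_{[\mu,2\mu)}(|b_k|),\qquad\Sigma=\sum_{k=0}^K\|u_k\|_2^2.
\]
Then
\[
\|u_k\|_\infty\le2\mu,\qquad\|u_k\|_1\le\mu^{-1}\|u_k\|_2^2.
\]
Since $\Pi_\tau u_k=u_k$, we can write $u_k=Av_k$ with $\|v_k\|_p\le\tau^{-1}\|u_k\|_p$ for $p=2,\infty$. If $j-k\ge C_0(1+R/S)$, Proposition~\ref{key} now gives
\[
|\ip{V_k^*u_k}{V_j^*u_j}|\le\frac{C}{\tau(j-k)\sqrt S}\big(\|u_j\|_2^2+\|u_k\|_2^2\big).
\]
The parameter $\mu$ has cancelled. For the remaining pairs with $j\geq k$ we use the trivial bound $C(\|u_j\|_2^2+\|u_k\|_2^2)$.

We also have $\ip{V_k^*u_k}\xi=\ip{u_k}{b_k}=\|u_k\|_2^2$. Therefore
\[
\Sigma^2\le\Big\|\sum_kV_k^*u_k\Big\|_2^2\le C\Big(1+\frac RS+\frac{\log K}{\tau\sqrt S}\Big)\Sigma.
\]
As $\tau\le C/R$, this yields $\tau\Sigma\le C(R^{-1}+S^{-1}+S^{-1/2}\log K)$. Summing over $\mu$ proves \eqref{goal}.
\end{proof}

\section{Application to relatively hyperbolic groups}\label{appl}

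Let $G_m=\{x:\Lth(x)=m\}$. We say that a pair $(x,y)$ is \emph{$r$-thin} if for every $Y\in\cY$ at least one of $d_Y(e,x)$, $d_Y(e,y)$ and $d_Y(x,y)$ is at most $r$.

\begin{lem}\label{thin}
There is a constant $\beta\geq1$ with the following property. Let $r\ge1$, and let $X$ be a kernel with $|X(x,y)|\le|f(x^{-1}y)|$. Suppose that $X$ is supported on $r$-thin pairs $(x,y)\in G_{m'}\times G_m$ with $d(x,y)=k$. Then
\[
\|X\|\le Cr^\beta\|f\chi_{G_k}\|_2.
\]
\end{lem}

\begin{proof}
Fix a geodesic $\gamma_g$ from $e$ to each $g$. For a pair $(x,y)$ in the support of $X$, apply Proposition~\ref{proj}(d) to the triangle with sides $\gamma_x$, $\gamma_y$ and $x\gamma_{x^{-1}y}$. We get a coset $Y$, and two of the vertices, say $u$ and $v$, have $d_Y(u,v)\le r$. Choose $c\in\pi_Y(u)$, and put $Z=B(\theta)\bigcup_iB_{P_i}(r)$. Every side has $u$ or $v$ as an endpoint, so every side contains a point $z$ with $c\in zZ$.

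These three points lie within $r+\theta$ of $c$. Hence their positions along the sides are determined by $m$, $m'$ and $k$ up to an error $O(r)$. Let $Z_1(g)$, $Z_2(g)$, $Z_3(g)$ be the products with $Z$ of the three corresponding segments of $\gamma_g$. They have $O(r|Z|)$ elements, and $|Z|$ is polynomially bounded in $r$. Now apply Lemma~\ref{centroid} to $f\chi_{G_k}$.
\end{proof}

\begin{notation}
Fix an integer $N\ge4\beta$. For an integer $n$ put
\[
R=2^n,\qquad T=2^{\lfloor n/N\rfloor},\qquad H=R^N.
\]
We consider only $n\ge n_0$, where $n_0$ is large enough that $T\ge r_*$. For $Y\in\cY$ and $y\in G_m$ define
\begin{align*}
w_{Y,n}(y)={}&(\phi_{Y,H}-\phi_{Y,T})(y,e)\,\chi_{[m-6H,\infty)}(d(e,Y))\\
&+(1-\phi_{Y,H}(y,e))\,\chi_{[0,H]}(d(y,Y)).
\end{align*}
\end{notation}

We have $|w_{Y,n}|\le2$, and $w_{Y,n}(y)=0$ if $d_Y(e,y)\le T$. Furthermore
\begin{equation}\label{wone}
w_{Y,n}(y)=1\quad\text{if }d_Y(e,y)>4T\text{ and }d(y,Y)\le H.
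\end{equation}
Indeed, in that case $\phi_{Y,T}(y,e)=0$. If also $\phi_{Y,H}(y,e)\ne0$, then $d_Y(e,y)\le4H$, and Proposition~\ref{proj}(b) gives $d(e,Y)\ge m-6H$.

\begin{prop}\label{central}
Let $f=f^*$ and $L_D(f)\le1$. For unit vectors $\xi\in\ell^2(G_m)$ and $\eta\in\ell^2(G_{m'})$,
\[
\sum_{Y\in\cY}|\ip{(\psi_{Y,R}\circ F)\,w_{Y,n}\xi}{w_{Y,n}\eta}|\le Cn^5T^{-1/2}.
\]
\end{prop}

\begin{proof}
We may restrict the sum to the cosets of one peripheral subgroup $P$, and use the notation of Section~\ref{orth}. Consider the seminorm $\|a\|_A=\ip{|A|a}a^{1/2}$ on $\cH$. Since $A$ is self-adjoint, the Cauchy--Schwarz inequality reduces the claim to the bound $\|a\|_A^2\le Cn^5T^{-1/2}$ for $a=(w_{Y,n}\xi)_Y$, and the same bound for $\eta$.

Now $\phi_{Y,H}-\phi_{Y,T}$ is the sum of the $\psi_{Y,S}$ over the $O(n)$ powers $S$ of $2$ with $T\le S<H$. Accordingly $a=a^\infty+\sum_Sa^S$, where $a^\infty$ comes from the second term of $w_{Y,n}$, and $a^S=\sum_{k\ge0}V_k\xi$ with $V_k$ defined using $S$ and $t_0=m-6H$.

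By Lemma~\ref{order}(b), for each $y$ at most three cosets have $d_Y(y,e)>H$ and $d(y,Y)\le H$. So $\|a^\infty\|_A^2\le3\|A\|\le C/R$.

If $y\in G_m$ and $\psi_{Y,S}(y,e)\ne0$, then $d(e,Y)\le m$. Hence $V_k\xi=0$ for $k>6H$. For different $k$ the vectors $V_k\xi$ involve disjoint sets of cosets, and $|A|$ acts on each coset separately. Proposition~\ref{sum} with $K=6H$ therefore gives $\|a^S\|_A^2\le Cn^3T^{-1/2}$. The triangle inequality for $\|\cdot\|_A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We verify \eqref{ehr}. By taking self-adjoint parts and rescaling, we may assume that $f=f^*$ and $L_D(f)\le1$.

Fix $m$ and $m'$. For $x\in G_{m'}$ and $y\in G_m$ put
\[
c(x,y)=\sum_{n\ge n_0}\ \sum_{Y\in\cY}w_{Y,n}(x)\,\psi_{Y,2^n}(x,y)\,w_{Y,n}(y).
\]
By Lemma~\ref{order}(c) at most one $Y$ contributes, and by \eqref{supp} at most three values of $n$ do. So $|c|\le12$. Let $F_{m',m}=M_{G_{m'}}FM_{G_m}$. By Proposition~\ref{central},
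\[
\|c\circ F_{m',m}\|\le\delta(n_0):=C\sum_{n\ge n_0}n^5\,2^{-n/(2N)},
\]
and $\delta(n_0)\to0$ as $n_0\to\infty$.

Let $k=d(x,y)$ and $r_k=8(2^{n_0}+k^{1/N})$. We claim that $c(x,y)=1$ unless $(x,y)$ is $r_k$-thin. Suppose that $d_Y(e,x)$, $d_Y(e,y)$ and $d_Y(x,y)$ all exceed $r_k$. By Proposition~\ref{proj}(b), $d(x,Y)$ and $d(y,Y)$ are at most $k$, and $d_Y(x,y)\le k+\theta$. If $\psi_{Y,R}(x,y)\ne0$, then $r_k/8<R\le k+\theta$, and so $H\ge k$ and $4T\le r_k$. By \eqref{wone}, $w_{Y,n}(x)=w_{Y,n}(y)=1$ for all such $n$. Thus
\[
c(x,y)=\sum_{n\ge n_0}\psi_{Y,2^n}(x,y)=1-\phi_{Y,2^{n_0}}(x,y)=1,
\]
as claimed.

Lemma~\ref{thin}, the choice of $N$, and \eqref{ltwo} now give, for every integer $l\ge1$,
\begin{align*}
\|(1-c)\circ F_{m',m}\|&\le C2^{\beta n_0}\sum_{k\ge0}(1+k)^{1/4}\|f\chi_{G_k}\|_2\\
&\le C2^{\beta n_0}\big(l\|f\|_2+l^{-1/4}\big).
\end{align*}
None of these bounds depends on $m$ or $m'$.

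Finally, let $J\ge1$ be an integer. By Lemma~\ref{far}, $\|F^{\Lth,J}\|\le C/J$. The operator $F-F^{\Lth,J}$ is a combination, with coefficients in $[0,1]$, of the operators $\sum_mF_{m+i,m}$ with $|i|\le J$. Each of these has norm at most $\sup_{m,m'}\|F_{m',m}\|$. Consequently
\[
\|\lambda_f\|\le\frac CJ+(2J+1)\Big(\delta(n_0)+C2^{\beta n_0}l^{-1/4}+C2^{\beta n_0}l\,\|f\|_2\Big).
\]
Choosing first $J$, then $n_0$, and then $l$ sufficiently large, we obtain \eqref{ehr}. The theorem follows from Proposition~\ref{crit}.
\end{proof}

\section{On polynomial growth and rapid decay}\label{examples}

The examples in this section come from finite subgroups. For a finite subgroup $H$ of $G$, let $p_H=|H|^{-1}\chi_H$. Then $\lambda_{p_H}$ is a projection that preserves each subspace $\ell^2(Hx)$. On that subspace it equals $uu^*$, where $u$ is the normalized indicator function of $Hx$. So for any real $t$, on $\ell^2(Hx)$ we have
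\begin{equation}\label{var}
[D,\lambda_{p_H}]=\zeta u^*-u\zeta^*,\qquad\text{where }\zeta=(\Lth-t)u.
\end{equation}
Thus $L_D(p_H)$ is governed by the variance of $\Lth$ on the cosets of $H$. A similar variance computation is used in \cite{AK} for matrices over a free group.

\subsection{Sharpness of the growth conditions}

We use the direct sums of finite groups considered in \cite[Section 5]{CR}. Choose integers $m_n\ge2$ and real numbers $a_n$ with $a_1\ge1$ and $a_{n+1}\ge4a_n$, and put $a_0=0$. Let $G=\bigoplus_{n\ge1}\bZ/m_n\bZ$, and let $H_n$ be the sum of the first $n$ summands. Put $\Lth=a_n$ on $H_n\setminus H_{n-1}$.

\begin{prop}\label{ultra}
If $\sum_n\sqrt{m_n}/a_n=\infty$, then $L_D$ is not a Lip-norm.
\end{prop}

\begin{proof}
Let $c_n=\sqrt{m_n}/a_n$ and $u_n=|H_n|^{-1/2}\chi_{H_n}$. Since $\Lth$ is constant on the non-trivial cosets of $H_n$, formula \eqref{var} gives $[D,\lambda_{p_{H_n}}]=\zeta_nu_n^*-u_n\zeta_n^*$, with $\zeta_n=(\Lth-a_n)u_n$. We have
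\[
c_n\zeta_n=-\sum_{k<n}t_{kn}u_k,\qquad t_{kn}=c_n(a_{k+1}-a_k)\Big(\frac{|H_k|}{|H_n|}\Big)^{1/2}\le4^{k+1-n}.
\]
Also $0\le\ip{u_k}{u_n}\le2^{-|n-k|/2}$. So the matrix $(t_{kn})$ and the Gram matrix of the $u_n$ are both bounded. It follows that the functions $f_N=\sum_{n=1}^Nc_np_{H_n}$ have $L_D(f_N)$ bounded independently of $N$.

The canonical trace takes on $f_N$ the value $f_N(e)\le\sum_n1/a_n<\infty$. The trivial character takes the value $\sum_{n\le N}c_n$, which tends to infinity. These two states are therefore at infinite distance. This is impossible for a Lip-norm, since the state space is compact and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dini}\textup{(b), (c)}]
For (b), take $a_n=4^n$ and $m_n=\lfloor\Omega(4^{n-1})\rfloor$. If $4^{n-1}\le r<4^n$, then $|B(4r)|/|B(r)|=m_n\le\Omega(r)$. As $\Omega$ is non-decreasing, the divergence of the integral implies that $\sum\sqrt{m_n}/a_n=\infty$.

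For (c), take $m_n=a_n^2$, where the integers $a_n\geq2$ are chosen successively so large that $a_n\geq4a_{n-1}$ and $\Psi(a_n)\ge|H_{n-1}|$. If $a_n\le r<a_{n+1}$, then $|B(r)|=a_n^2|H_{n-1}|\le r^2\Psi(r)$. Here $\sqrt{m_n}/a_n=1$ for all $n$.
\end{proof}

\subsection{Lamplighters with partly commuting lamps}

Let $\bF$ be a finitely generated free group, with word length $|\cdot|$. Let $k_0=e,k_1,k_2,\dots$ be distinct points, listed in order along a geodesic ray of its Cayley tree, such that
\begin{equation}\label{ki}
|k_i|\le C2^{i/4}.
\end{equation}
Put $\cK=\{k_i:i\geq0\}$. Let $\Lambda$ be the graph with vertex set $\bF$ in which two distinct vertices are adjacent when they lie in a common left translate of $\cK$. Let $W$ be the right-angled Coxeter group of $\Lambda$. It is generated by involutions $a_v$ for $v\in\bF$, called \emph{lamps}, subject to the relations that adjacent lamps commute. We refer to \cite{Dav} for the basic facts about such groups.

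Let $G=W\rtimes\bF$, and let $\Lth$ be the word-length function for the finite symmetric generating set
\[
\{a_e^{\epsilon}\,\sigma\,a_e^{\epsilon'}:\ \sigma\in\bF,\ |\sigma|=1,\ \epsilon,\epsilon'\in\{0,1\}\}.
\]
The products of $N\ge1$ of these generators are exactly the elements
\begin{equation}\label{path}
a_{v_0}^{\epsilon_0}a_{v_1}^{\epsilon_1}\cdots a_{v_N}^{\epsilon_N}\,v_N,
\end{equation}
where $e=v_0,v_1,\dots,v_N$ is a path in the tree and $\epsilon_i\in\{0,1\}$. So lamps along the path can be switched at no cost. Both of our examples have the following property:
\begin{equation}\label{block}
\text{a vertex adjacent to two vertices of $g\cK$ is adjacent or equal to all of them.}
\end{equation}

\begin{exam}\label{exA}
Take $\bF=\bZ$ and $k_i=i$. Then $\Lambda$ is complete and $G=(\bZ/2\bZ)\wr\bZ$.
\end{exam}

\begin{exam}\label{exB}
Let $\bF$ be free on $s$ and $t$. Put $n_i=i+\lfloor2^{i/4}\rfloor$, $w_i=s^{n_i}ts^{n_i}$ and $k_i=w_1\cdots w_i$. Since the $n_i$ are distinct and positive, no letter $t$ cancels in a reduced product of the $w_i^{\pm1}$. Hence the $w_i$ form a basis of a free subgroup, and so do $k_1,k_2,\dots$.

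Here a vertex $v$ adjacent to two vertices of $g\cK$ lies in $g\cK$. To see this we may take $g=e$, so that
\[
v=k_ik_p^{-1}k_q=k_jk_{p'}^{-1}k_{q'}\qquad\text{with }i\ne j,\ p\ne q,\ p'\ne q'.
\]
Map $k_i$ to $y_0^{-1}y_i$ in the free group on $y_0,y_1,\dots$. We get $y_iy_p^{-1}y_q=y_jy_{p'}^{-1}y_{q'}$. If $p\ne i$, the left side is a reduced word of length three beginning with $y_i$. The right side either reduces to a single letter, or is reduced and begins with $y_j$. So $p=i$ and $v=k_q$.
\end{exam}

Theorem~\ref{counter} follows from the next two propositions.

\begin{prop}
In Examples~\ref{exA} and \ref{exB}, $L_D$ is not a Lip-norm.
\end{prop}

\begin{proof}
Fix $n\ge1$. For $0\le i\le n$ let $z_i=k_n^{-1}k_i$ and $b_i=a_{z_i}$. The geodesic from $e$ to $z_0$ passes through $z_n=e,z_{n-1},\dots,z_0$ in this order, and the distance from $z_i$ to $z_0$ is $|k_i|$. The $b_i$ generate a subgroup $H\cong(\bZ/2\bZ)^{n+1}$. Since $\|\lambda_{p_H}\|=1$ and $\|p_H\|_2=2^{-(n+1)/2}$, by Proposition~\ref{crit}(b) it suffices to bound $L_D(p_H)$ independently of $n$.

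For $h=\prod b_i^{\epsilon_i}\in H$, let $m(h)$ be the second smallest index with $\epsilon_i=1$. If there are fewer than two such indices, put $m(h)=n$. Represent a given coset of $H$ by $x=wv$, where $v\in\bF$ and $w\in W$ has minimal Coxeter length in $Hw$. We claim that
\begin{equation}\label{osc}
\max_{Hx}\Lth\le\Lth(hx)+2|k_{m(h)}|\qquad\text{for all }h\in H.
\end{equation}

If fewer than two $\epsilon_i$ equal $1$, this holds because $H\subset B(2|k_n|)$. Otherwise let $i<m=m(h)$ be the first two indices with $\epsilon_i=\epsilon_m=1$. Write $hx$ in the form \eqref{path} with $N=\Lth(hx)$. By the deletion condition, after omitting some lamps we may assume that the word in the lamps is a reduced word for $hw$. By the choice of $w$, left multiplication by $b_i$ or by $b_m$ shortens $hw$. So each of these two lamps occurs in the word, and commutes with all letters before its first occurrence.

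Consider the first letter that is $b_i$ or $b_m$. All earlier letters commute with both, and hence with all of $H$ by \eqref{block}. At that letter the path is at $z_i$ or $z_m$, so by then it has visited $z_n,\dots,z_m$. At its first visit to $z_m$, insert a detour to $z_0$ and back, of length $2|k_m|$. The new path visits every $z_j$ at a time when all earlier letters commute with $H$. By switching the lamps $b_j$ at these times we obtain every element of $Hx$. This proves \eqref{osc}.

The proportion of $h\in H$ with $m(h)=m$ is at most $(m+1)2^{-m}$. Apply \eqref{var} with $t=\max_{Hx}\Lth$. By \eqref{osc} and \eqref{ki},
\[
\|\zeta\|_2^2\le4\sum_{m\ge1}(m+1)2^{-m}|k_m|^2\le C\sum_{m\ge1}(m+1)2^{-m/2}<\infty.
\]
This bound is independent of the coset and of $n$.
\end{proof}

\begin{prop}
The group of Example~\ref{exB} has rapid decay with respect to $\Lth$.
\end{prop}

\begin{proof}
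Fix $n\ge1$. Let $\Lambda_n$ be the subgraph of $\Lambda$ spanned by $\{v:|v|\le n\}$, and let $W_n\subset W$ be its Coxeter group. By \eqref{path}, each element of $B(n)$ has the form $wv$, where $|v|\le n$ and $w\in W_n$ has Coxeter length at most $n+1$.

If $gk_i$ and $gk_j$ are vertices of $\Lambda_n$ and $i<j$, then $2^{j/4}\le|w_j|\le2n$. So each translate of $\cK$ contains at most $q=O(\log(n+1))$ vertices of $\Lambda_n$. By Example~\ref{exB}, the two ends of an edge of $\Lambda_n$ together with their common neighbors form a clique, which has at most $q$ vertices.

For $x\in W_n$, let $\Pre(x)$ be the set of elements of Coxeter length at most $n+1$ that lie on some geodesic from $e$ to $x$. We show that $|\Pre(x)|$ is polynomially bounded in $n$, uniformly in $x$. Take a reduced word for $x$. Give its positions the partial order generated by declaring a position to be below every later position whose letter is equal to, or does not commute with, its own. The elements on geodesics from $e$ to $x$ correspond to the order ideals. An order ideal is determined by the antichain of its maximal elements.

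The letters of an antichain are distinct and form a clique, so antichains have at most $q$ elements. By Dilworth's theorem the poset is a union of $q$ chains. Hence at most $q(n+1)$ positions belong to ideals of size at most $n+1$.

Next, an antichain containing two given positions $\alpha\ne\alpha'$ is determined by its set of letters. Otherwise there would be positions $\gamma<\gamma'$ with the same letter, both incomparable with $\alpha$ and $\alpha'$. As the word is reduced, some $\gamma''$ with $\gamma<\gamma''<\gamma'$ carries a letter not commuting with that of $\gamma$. Then $\gamma''$ is also incomparable with $\alpha$ and $\alpha'$. So the letters of $\gamma$ and $\gamma''$ are common neighbors of those of $\alpha$ and $\alpha'$, and therefore commute, a contradiction. Given $\alpha$ and $\alpha'$ there are at most $2^q$ possible sets of letters. Thus
\[
|\Pre(x)|\le Q:=1+q(n+1)+q^2(n+1)^22^q\le C(n+1)^C.
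\]

The Cayley graph of $W_n$ is the $1$-skeleton of a CAT(0) cube complex, so it is a median graph. If $x^{-1}y$ has Coxeter length at most $n+1$, then the median of $e,x,y$ lies in
\[
x\Pre(x^{-1})\cap y\Pre(y^{-1})\cap x\Pre(x^{-1}y).
\]
By Lemma~\ref{centroid}, $\|\lambda_g\|\le Q^{3/2}\|g\|_2$ for every function $g$ on $W_n$ supported on elements of Coxeter length at most $n+1$.

Finally let $f$ be supported in $B(n)$, and write $\lambda_f=\sum_{|v|\le n}\lambda_{f_v}\lambda_v$, where each $f_v$ is such a function. Put $b(v)=\|\lambda_{f_v}\|$, so that $\|b\|_2\le Q^{3/2}\|f\|_2$. The block of $\lambda_f$ from $\ell^2(Wu)$ to $\ell^2(Wvu)$ has norm $b(v)$. So $\|\lambda_f\|$ is at most the norm of convolution by $b$ on $\ell^2(\bF)$. By Haagerup's inequality \cite{Ha},
\[
\|\lambda_f\|\le C(n+1)^{3/2}\|b\|_2\le C(n+1)^{3/2}Q^{3/2}\|f\|_2.\qedhere
\]
\end{proof}

\end{document}
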